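# Sharp existence condition of striped dark solitons in a nonlinear fiber with second- and fourth-order dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Lv and Li predicted, from a linear analysis and numerical examples, that a Kerr fiber supports striped dark solitons (SDSs) when $\beta_4>3\beta_2^2/(4\beta)$. Their examples are of two types, with and without a total phase step. We study this condition in the full nonlinear equation. For solitons without the phase step it is necessary and sufficient, and infinitely many of them exist at every point of the region. For anomalous second-order dispersion, a single one was previously known for almost every parameter value. For solitons with the phase step the condition is not sufficient: we prove that none exists in an open part of the region. Both results rest on an exact factorization of the slope of the profile into a localized factor and an oscillating factor.

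## I. Introduction

Fourth-order dispersion allows a solitary wave to oscillate while it decays. Bright solitons supported by it have been observed [1], and their dark counterparts have been computed [2–4]. Gao, Lv and Li [4] found SDSs with and without a total phase step, together with several bound states. They gave the existence condition $\beta_4>3\beta_2^2/(4\beta)$, where $\beta$ is the propagation constant (see also [2,3]). This condition says that the linearized equation has oscillating, decaying tails. It does not say whether two such tails can be joined.

The stationary equation is the extended Fisher–Kolmogorov equation for $\beta_2>0$ and the Swift–Hohenberg equation for $\beta_2<0$ [5]. The first case is well understood [6,7]. In the second case the known results are partial.

- Both types of soliton exist for small $|\beta_2|$ [8].
- Smets and van den Berg [9] obtained one soliton without the phase step for *almost every* admissible parameter.
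- The exceptional set was removed on an explicit subinterval by Santra and Wei [10], and near the boundary of the region by normal forms [11].
- Numerically, the primary branch with the phase step turns back before the boundary [3]. This leaves open whether other branches go further.

In this paper we remove the exceptional set entirely and obtain infinitely many solitons for every parameter. We then show that near the boundary with $\beta_2<0$ no soliton with a phase step exists on any branch. The proofs use no numerical input.

## II. Model and the existence condition of dark solitons

The dimensionless model of [4] is
$$i\psi_z-\frac{\beta_2}{2}\psi_{tt}+\frac{\beta_4}{24}\psi_{tttt}+|\psi|^2\psi=0,\tag{1}$$
and we take $\beta_4>0$. For $\beta>0$ put
$$\psi=\sqrt\beta\,e^{i\beta z}u(x),\qquad x=\Big(\frac{48\beta}{\beta_4}\Big)^{1/4}t,\qquad c=-\beta_2\sqrt{\frac{3}{4\beta\beta_4}}.$$
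A real profile $u$ then obeys
$$u''''+2cu''+u\,g(u)=0,\qquad g(u)=\tfrac12(u^2-1),\tag{2}$$
which has the first integral
$$E=u'u'''-\tfrac12u''^2+cu'^2+\tfrac12g^2.\tag{3}$$

The condition $\beta_4>3\beta_2^2/(4\beta)$ reads $|c|<1$. In this range the characteristic roots at $u=\pm1$ are $\pm\eta\pm i\omega$, with
$$\eta=\sqrt{(1-c)/2},\qquad \omega=\sqrt{(1+c)/2}.$$
Up to the scale of $x$, these are the steepness $\eta_s$ and the frequency $\omega_s$ of [4].

By a *dark soliton* we mean a nonconstant real solution of (2) that converges exponentially, with its derivatives, to $1$ or $-1$ at each end. It has $E=0$. We normalize $u(-\infty)=1$ and identify translates. The soliton has the *phase step* if $u(+\infty)=-1$.

**Theorem 1.** *Let $0\le c<1$.*

*(a) There are two even dark solitons without the phase step, one centered at a maximum and one at a minimum.*

*(b) One of them can be chosen so that $u>-1$, and so that away from the center its maxima decrease strictly and its minima increase strictly.*

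*(c) There are infinitely many dark solitons without the phase step.*

**Theorem 2.** *For every $A>\sqrt2$ there is $c_A<1$ with the following property. If $c_A<c<1$, every solution of (2) with $u(-\infty)=1$ is global and satisfies*
$$\sup_x|u(x)-1|\le A\sqrt{1-c}.\tag{4}$$
*In particular, there is $c_*<1$ such that no dark soliton with the phase step exists for $c_*<c<1$.*

The other values of $c$ are covered as follows.

- For $c\le-1$, the only nonconstant bounded solutions with $E=0$ are the two monotone kinks [6].
- For $-1<c<0$, there are infinitely many dark solitons of each type [7].
- For $c\ge1$, there is no dark soliton.

To see the last item, consider a system $\mathbf y'=(\mathsf A+\mathsf B(x))\mathbf y$, where $\mathsf A$ is constant with imaginary spectrum, and $\mathsf B$ and $\mathbf y$ decay exponentially at $-\infty$. Then $\mathbf y(x)=\int_{-\infty}^xe^{\mathsf A(x-r)}\mathsf B(r)\mathbf y(r)\,dr$. This operator is a contraction in the norm $\sup_{x\le-L}e^{-ax}|\mathbf y|$ for small $a>0$ and large $L$, so $\mathbf y=0$. For $c\ge1$ this applies to $u-1$.

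For $c\ge0$ the same argument applies to the imaginary part of a complex profile, whose characteristic polynomial is $\lambda^4+2c\lambda^2$. Hence nothing is lost in Theorems 1 and 2 by taking $u$ real.

Combining the three items with Theorem 1 gives the sharp condition.

**Corollary.** *A dark soliton without the phase step exists if and only if $\beta_4>3\beta_2^2/(4\beta)$, and then there are infinitely many.*

In the next two sections $0\le c<1$, and "solution" means a nonconstant solution of (2) with $E=0$, on its maximal interval.

## III. SDSs without the total phase step

### A. Factorization into localization and periodicity

**Lemma 1.** *For every solution there are nontrivial functions $\phi,\chi$ such that*
$$\phi''=\tfrac12(u-c)\phi,\qquad \chi''=-\tfrac12(u+c)\chi,\tag{5}$$
$$\begin{pmatrix}\phi\chi&\phi\chi'\\ \phi'\chi&\phi'\chi'\end{pmatrix}=\mathsf M:=\frac12\begin{pmatrix}2u'&u''-g\\ u''+g&u'''+cu'\end{pmatrix}.\tag{6}$$

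*Proof.* Differentiating each entry and using (2) gives
$$\mathsf M'=\begin{pmatrix}0&1\\ \frac12(u-c)&0\end{pmatrix}\mathsf M+\mathsf M\begin{pmatrix}0&-\frac12(u+c)\\ 1&0\end{pmatrix}.$$
The left side of (6) obeys the same linear equation whenever (5) holds. Now $\det\mathsf M=E/2=0$, and $\mathsf M\ne0$ because $u$ is not constant. So $\mathsf M$ has rank one. Factor it at one point and use the factors as initial data for (5). ∎

On the background $u=1$, Eq. (5) becomes $\phi''=\eta^2\phi$ and $\chi''=-\omega^2\chi$. Thus $u'=\phi\chi$ is an exact nonlinear form of the splitting into localization and periodicity discussed in [4]. The zeros of each factor are simple.

### B. Analysis of neighboring stripes

A *lap* is a maximal interval on which $u'\ne0$. On a lap we regard $y=|u'|^{3/2}$ as a function of $u$. Then $E=0$ becomes
$$y_{uu}=-\tfrac32c\,y^{-1/3}-\tfrac34g^2y^{-5/3}.\tag{7}$$
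So $y$ is concave, and the right side is nondecreasing in $y$. This substitution and the resulting comparison are known [5,12]. We prove what we need.

Of two adjacent laps, we say that one *encloses* the other if it reaches strictly further in $u$ and has larger $|u'|$ at every common value of $u$.

**Lemma 2.** *(a) Every lap ends at a critical point on both sides.*

*(b) If $u''u'''>0$ at a critical point, the following lap encloses the preceding one. If $u''u'''<0$, the preceding lap encloses the following one. If $u'''=0$, then $u$ is even about that point.*

*Proof.* (a) By symmetry it suffices to exclude that $u'>0$ up to the right end $x_+$ of the interval of existence. Let $u\uparrow\ell$.

If $\ell<\infty$, concavity gives $y\ge a(\ell-u)$ near $\ell$ for some $a>0$. Since $dx=y^{-2/3}du$, we get $x_+<\infty$. But a bounded $u$ solves a linear equation with bounded forcing, so it extends beyond $x_+$.

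If $\ell=\infty$, concavity gives $y=O(u)$, so $x_+=\infty$. Then $\chi$ has arbitrarily large zeros by Sturm comparison, which contradicts $u'>0$.

(b) Place the critical point at $x=0$. Taylor expansion gives
$$u'^2=2u''(0)\,[u-u(0)]+\tfrac23u''(0)u'''(0)\,x^3+O(x^4).$$
Let $u''u'''>0$, and let $y_+$ and $y_-$ belong to the following and preceding laps. Then $y_+-y_-$ vanishes at $u(0)$ and is positive nearby. By (7) it is convex while it is positive, so it keeps growing away from $u(0)$. Hence $y_-$ vanishes strictly before $y_+$ does. The second case follows by reflection and the third by uniqueness. ∎

### C. Analysis of monotone stripe trains

At a critical point, $E=0$ gives $u''=\pm g$. We call the point *regular* if it is a maximum with $u>1$ or a minimum with $-1<u<1$. There $u''=-g\ne0$, so $\phi\ne0$ by (6).

On an interval whose critical points are all regular, $\phi$ therefore has no zero. With $\sigma=2\phi'/\phi$, Eqs. (5) and (6) give
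$$u'=p,\qquad p'=\sigma p-g(u),\qquad \sigma'=u-c-\tfrac12\sigma^2.\tag{8}$$
At a critical point $u'''=\sigma u''$, so $u''u'''$ has the sign of $\sigma$.

The obstacle to existence is that the stripes of a tail might grow forever and saturate into a periodic wave. The next lemma gives the sign that rules this out.

**Lemma 3.** *Consider a solution of (8) with $p=\sigma=0$ at $x=0$ and $x=T$, with $p>0$ in between, and with $-1<m<1<M$, where $m=u(0)$ and $M=u(T)$. It is $2T$-periodic. There are analytic functions $P,\tau,\kappa$ on an open interval $I\supset[m,M]$ such that $p^2=P(u)$ and $\sigma=-\tau(u)p$ along it, and*
$$P_u=-2\tau P-2g,\qquad \tau_u=\tfrac32\tau^2-\kappa,\qquad \kappa P=u-c-\tau g.\tag{9}$$
*Moreover $\kappa>0$ on $I$, and $P<0$ on $I\setminus[m,M]$.*

*Proof.* By uniqueness, $u$ is even and $p,\sigma$ are odd about $0$ and about $T$. This gives periodicity.

Put $w=u-c$ and $\phi=\exp(\frac12\int\sigma)$. Then $\phi''=\frac12w\phi$ and $\phi'(0)=\phi'(T)=0$. Since $w$ increases strictly on $[0,T]$, it changes sign once, and $\phi'$ first decreases and then increases. Hence $w(0)<0$, and $\sigma<0$ on $(0,T)$.

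We claim that
$$K=wp+\sigma g$$
is positive on $(0,T)$. Where $c\le u\le1$, both terms are nonnegative and they do not vanish together. For the other values of $u$, Eq. (8) gives
$$K'=p^2+(w+u)\sigma p-\tfrac12\sigma^2g.$$
Multiply by $w^2$ and substitute $wp=K-\sigma g$. Since $g-w(w+u)-\frac12w^2=-\frac12(4w^2+1-c^2)$, we obtain
$$w^2K'=\big[K-2\sigma g+(w+u)w\sigma\big]K-\tfrac12\sigma^2g\,(4w^2+1-c^2).\tag{10}$$
Treat the bracket as a given continuous coefficient.

- Where $u<c$, we have $w\neq0$ and $g<0$, so the source term is positive. Integrating forward from $K(0)=0$ gives $K>0$.
- Where $u>1$, we have $w\neq0$ and $g>0$, so the source term is negative. Integrating backward from $K(T)=0$ gives $K>0$.

Near an end point $x_e\in\{0,T\}$ we have $\sigma\sim w\,(x-x_e)$ and $p\sim-g\,(x-x_e)$. So (10) also gives
$$\lim_{x\to x_e}\frac{K}{p^3}=\frac{4w^2+1-c^2}{6g^2}>0.$$

Now set $P=p^2$, $\tau=-\sigma/p$ and $\kappa=K/p^3$. They are analytic in $x$ and even about both end points, where $u''\ne0$. Hence they are analytic functions of $u$ on a neighborhood of $[m,M]$. Equations (9) follow from (8) on $(m,M)$ and extend by analyticity. Finally, $\kappa>0$ on $[m,M]$ and $P_u(m)>0>P_u(M)$, so the stated signs hold on a small enough $I$. ∎

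**Proposition 1.** *Suppose that all critical points of a solution beyond some point are regular.*

*(i) It is impossible that $u''u'''>0$ at all of them.*

*(ii) If $u''u'''<0$ at all of them, then $u\to1$ as $x\to+\infty$.*

*Proof.* By Lemma 2 the laps are nested, outward in case (i) and inward in case (ii).

*Step 1: bounds.* In case (ii), $u$ is bounded by nesting. In case (i), take $\phi>0$ and consider a decreasing lap. There $\phi'$ is positive at both ends, and $\phi''$ can change sign only from positive to negative. So $\sigma>0$ on the lap.

Let $G=(u-1)^2(u+2)/6$, so that $G_u=g$ and $(\frac12p^2+G)'=\sigma p^2\ge0$ on this lap. The value of $G$ at the maximum is then at most its value at the next minimum, which is below $G(-1)=G(2)$. Hence $-1<u<2$.

In both cases $u$ therefore exists for all large $x$, and its derivatives are bounded by (2) and interpolation. Also $\sigma'\le\mathrm{const}-\frac12\sigma^2$. This bounds $\sigma$ above. It also bounds $\sigma$ below, because a large negative value would blow up at finite $x$.

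*Step 2: the limit.* The minima and maxima converge monotonically to limits $m$ and $M$ with $-1\le m\le1\le M$. If $m=M$, we are in case (ii) and $u\to1$. We assume $m<M$ and derive a contradiction.

The lengths of the laps are bounded. Indeed, on each lap $-y_{uu}\ge\frac34g^2(\max y)^{-5/3}$. Since all late laps cover a fixed interval of $u$, this keeps $\max y$ away from zero. By concavity, a lap of range $\Delta u$ has length $\int y^{-2/3}du\le3\,\Delta u\,(\max y)^{-2/3}$.

Translate the successive minima to $x=0$. Any subsequence of these translates has a further subsequence that converges locally uniformly to a solution of (8). We may assume that the lengths of the neighboring laps converge too. The limit then runs monotonically through $M\to m\to M\to m$ on three consecutive intervals, the middle one being $[0,T]$.

The lines $u=\pm1$, $p=0$ are invariant under (8), so the limit does not meet them. Thus $u''=-g\ne0$ at each of its critical points. It follows that the three intervals are laps and that $-1<m<1<M$. The laps have equal ranges, so Lemma 2(b) gives $\sigma(0)=\sigma(T)=0$.

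The limit is therefore the solution with data $(m,0,0)$, whatever the subsequence. It satisfies the assumptions of Lemma 3, and our orbit converges to this periodic orbit.

*Step 3: the contradiction.* Take $P,\tau,\kappa$ from Lemma 3 and put $\Psi(u)=\exp(2\int_m^u\tau)$. Along the *original* solution, for large $x$, define
$$d=P(u)-p^2,\qquad n=\sigma+\tau(u)p.$$
Equations (8) and (9) give exactly
$$d'=-2\tau p\,d-2p^2n,\qquad n'=\kappa d+2\tau p\,n-\tfrac12n^2.$$
For $D=\Psi d$ and $N=n/\Psi$ this reads
$$D'=-2\Psi^2p^2N,\qquad N'=\kappa\Psi^{-2}D-\tfrac12\Psi N^2.\tag{11}$$
By Step 2, $D\to0$ and $N\to0$.

At a fixed $u\in(m,M)$, the value of $p^2$ changes strictly monotonically from lap to lap and tends to $P(u)$. Hence $D>0$ in case (i). In case (ii) we get $D<0$, using also that $p\ne0$ at $u=m,M$ and that $P<0$ outside $[m,M]$.

In case (ii), Eq. (11) gives $N'<0$. Since $N\to0$, we have $N>0$. Then $D$ is negative and nonincreasing, which contradicts $D\to0$.

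In case (i), $N'>0$ at every zero of $N$, so $N$ eventually has one sign. If $N<0$, then $D$ is positive and nondecreasing, which contradicts $D\to0$. If $N>0$, then
$$\Big(\frac DN\Big)'=-2\Psi^2p^2-\frac{\kappa D^2}{\Psi^2N^2}+\tfrac12\Psi D\le-2\Psi^2p^2+\tfrac12\Psi D.$$
The integral of the right side over a lap tends to $-2\int_m^M\Psi^2\sqrt P\,du<0$. So $D/N\to-\infty$, although $D/N>0$. ∎

### D. Single-soliton state

We now follow critical points through a family of solutions, in the spirit of the shooting method of Peletier and Troy [5]. By the unstable manifold theorem, the solutions with $u(-\infty)=1$ are, up to translation,
$$u_s(x)=1+e^{\eta x}\cos(\omega x-s)+O(e^{2\eta x}),\qquad x\to-\infty.\tag{12}$$
They depend continuously on $s$ and $c$, and different values of $s$ modulo $2\pi$ give different orbits. The expansion is uniform in $s$ and may be differentiated in $x$.

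List the zeros of $u_s'$, with multiplicity, as $\dots\le x_k(s)\le x_{k+1}(s)\le\dots$. By Lemma 2(a) the index runs over all integers. With $\varphi=\arctan(\omega/\eta)$, fix the labels by
$$\omega x_k(s)=s+k\pi+\tfrac\pi2-\varphi+o(1),\qquad k\to-\infty.$$
The factors $\phi,\chi$ can be chosen locally continuous in $s$, and their zeros are simple. So no zero of $u_s'$ is created or lost as $s$ varies, and each $x_k$ is continuous on $\mathbb R$. Define the continuous functions
$$f_k(s)=(-1)^{k+1}u_s'''\big(x_k(s)\big),\qquad\text{so that}\quad f_k(s+2\pi)=f_{k+2}(s).$$

The sign of $u_s'$ on $(x_{k-1},x_k)$ is $(-1)^k$, and its zeros are at most double. We record four facts.

1. At a simple zero $x_k$, the number $f_k$ has the sign of $u''u'''$. At a double zero $x_k=x_{k+1}$, we have $f_k<0<f_{k+1}$.
2. A zero is simple exactly when $u\ne\pm1$ there. So a regular point $x_k(s)$ remains regular, as $s$ varies, for as long as it remains simple.
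3. If $s+k\pi$ is sufficiently negative, then $x_k(s)$ is regular and $f_k(s)>0$. Indeed, (12) gives $f_k\sim e^{\eta x_k}\sin2\varphi$.
4. If $f_k(s)=0$, then $u_s$ is even about $x_k$, so it is a soliton without the phase step. A soliton has at most one such center, since two would make it periodic.

*Proof of Theorem 1(a) and (b).* Let $s_*$ be the supremum of the $s$ for which $f_0$ and $f_1$ are positive on $(-\infty,s]$. For $s<s_*$ and $k\le1$ we have $f_k(s)>0$. By facts 1–3, all these points $x_k(s)$ are simple and regular.

If $s_*=\infty$, every critical point of $u_0$ would be regular with $u''u'''>0$. This contradicts Proposition 1(i). So $s_*$ is finite, and exactly one of $f_0(s_*)$ and $f_1(s_*)$ vanishes. Thus $u_{s_*}$ is an even soliton.

Since $f_k(s_*)\ge0$ for $k\le1$, the points $x_k(s_*)$ with $k\le1$ are still simple and regular. By symmetry, all critical points of $u_{s_*}$ are regular, so $u_{s_*}>-1$. To the left of the center $f_k(s_*)>0$, and Lemma 2(b) gives the monotonicity in (b).

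To the right of the center $f_k(s_*)<0$ by symmetry. Hence
$$f_0(s_*+2\pi j)<0,\qquad f_1(s_*+2\pi j)<0\qquad(j\ge1).\tag{13}$$
So both $f_0$ and $f_1$ change sign. A zero of $f_0$ gives a soliton centered at a maximum, and a zero of $f_1$ gives one centered at a minimum. They are distinct by fact 4. ∎

### E. Infinitely many soliton states

*Proof of Theorem 1(c).* The pairs $(k,s)\in\{0,1\}\times\mathbb R$ label each simple critical point of each orbit (12) exactly once. By fact 4, different zeros of $f_0$ and $f_1$ therefore give different even solitons. If there are infinitely many zeros, we are done.

Otherwise, by (13), there is $s_1$ such that $f_k(s)<0$ for all $k\ge0$ and $s\ge s_1$. By fact 1 the corresponding points $x_k(s)$ are simple. They are regular at $s=s_*+2\pi j$, and hence for all $s\ge s_1$ by fact 2.

Proposition 1(ii) now shows that *every* $u_s$ tends to $1$ at $+\infty$. The convergence is exponential because the equilibrium is hyperbolic. In this case there is a continuum of solitons. ∎

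The second alternative cannot occur if some $u_s$ tends to $-1$. So one soliton with the phase step forces infinitely many *even* solitons without it.

## IV. SDSs with the total phase step

### A. Analysis near the boundary of the region

At $c=1$ the background undergoes a Hamiltonian Hopf bifurcation. Invariant tori are known to give Lyapunov stability of the equilibrium of the profile equation at such a point, under a sign condition on the normal form [13]. We use the same mechanism for $c<1$ to confine the whole family (12). Lemma 1 reduces this to the following result.

**Moser's small twist theorem [14].** *On an annulus $h_1\le h\le h_2$ with angle $\vartheta$, consider the maps*
$$(\vartheta,h)\mapsto\big(\vartheta+\epsilon[\alpha(h)+F_1(\vartheta,h)],\;h+\epsilon F_2(\vartheta,h)\big),\qquad0<\epsilon\le1,$$
*where $\alpha$ is smooth and $\alpha'\ne0$. Suppose that every simple closed curve encircling the annulus meets its image. There are $\ell$ and $\delta_0>0$, independent of $\epsilon$, such that the map has an invariant closed curve $h=h(\vartheta)$ whenever $\|F_1\|_{C^\ell}+\|F_2\|_{C^\ell}<\delta_0$.*

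*Proof of Theorem 2.* Let $c=1-\epsilon^2$ and $v=u-1$. Write
$$\chi=RS,\qquad\chi'=RC,\qquad X=R\phi,\qquad Y=R\phi',$$
where $R>0$, $S=\sin\theta$ and $C=\cos\theta$. By (6), $u'=XS$ and $g=YS-XC$. As long as $u>0$, Eq. (5) gives the closed system
$$\begin{aligned}X'&=Y-\delta SC\,X,\qquad Y'=\tfrac12(v+\epsilon^2)X-\delta SC\,Y,\qquad\theta'=1+\delta S^2,\\ v&=\sqrt{1+2(YS-XC)}-1,\qquad\delta=\tfrac12(v-\epsilon^2).\end{aligned}\tag{14}$$

The divergence of (14) is $XS/u=u'/u$, so the flow preserves $u^{-1}dX\,dY\,d\theta$. Let $\Pi$ be the return map from $\theta=0$ to $\theta=2\pi$. It fixes the origin and preserves the area $(1-2X)^{-1/2}dX\,dY$. A simple closed curve around the origin must therefore meet its image, since otherwise one of the two enclosed regions would strictly contain the other.

Now rescale by
$$X=\epsilon\xi,\qquad Y=\epsilon^2\big(\zeta-\tfrac12\xi^2S\big).$$
Then
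$$v=-\epsilon\xi C+\epsilon^2\big(\zeta S-\tfrac12\xi^2\big)+O(\epsilon^3).\tag{15}$$
In $\zeta'=\epsilon^{-2}Y'+\xi\xi'S+\frac12\xi^2C\theta'$ the terms of order one cancel, and we find
$$\begin{aligned}\frac{d\xi}{d\theta}&=\epsilon\big[\zeta-\tfrac12\xi^2S^3\big]+O(\epsilon^2),\\ \frac{d\zeta}{d\theta}&=\epsilon\big[\tfrac12\xi+\tfrac12\xi\zeta S(3+C^2)-\big(\tfrac14+\tfrac12S^2\big)\xi^3\big]+O(\epsilon^2).\end{aligned}\tag{16}$$
On any fixed disc in $(\xi,\zeta)$, the right sides are analytic in all variables for small $\epsilon$, including $\epsilon=0$. Integration over one period gives, in every $C^\ell$ norm,
$$\Pi(\xi,\zeta)=(\xi,\zeta)+2\pi\epsilon\big(\zeta,\tfrac12(\xi-\xi^3)\big)+O(\epsilon^2).\tag{17}$$

The vector field in (17) has the Hamiltonian
$$h=\tfrac12\zeta^2-\tfrac14\xi^2+\tfrac18\xi^4.$$
The level $h=0$ is a figure eight through the saddle at the origin, with $\max|\xi|=\sqrt2$. Each level $h>0$ is a closed orbit around it. Its frequency $\Omega(h)$ is positive and smooth, and it tends to zero as $h\downarrow0$. So there are intervals $[h_1,h_2]\subset(0,\infty)$, arbitrarily close to zero, on which $\Omega'\ne0$. Fix one such that $|\xi|<A$ on $\{h\le h_2\}$.

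On this annulus let $\vartheta$ be the angle that advances at the uniform rate $\Omega(h)$. Then (17) becomes
$$(\vartheta,h)\mapsto\big(\vartheta+2\pi\epsilon\,\Omega(h)+O(\epsilon^2),\;h+O(\epsilon^2)\big).$$
By Moser's theorem, for every sufficiently small $\epsilon$ there is an invariant curve in the annulus. Its interior is an invariant neighborhood of the origin contained in $\{h\le h_2\}$.

For a solution with $u(-\infty)=1$, the quantity $X^2+Y^2$ equals the sum of the squared entries of $\mathsf M$, which tends to zero at $-\infty$. So the early returns of the solution lie inside the invariant curve, and hence all later ones do. Between returns, $(\xi,\zeta)$ moves by $O(\epsilon)$. Equation (15) then gives $|u-1|\le A\epsilon$ for small $\epsilon$. In particular $u$ stays positive, so (14) remains valid for all $x$. ∎

### B. Criterion in the rest of the region

Existence with the phase step can be established from a finite piece of a single orbit.

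**Proposition 2.** *For $0<c<1$ the following are equivalent.*

*(i) A dark soliton with the phase step exists.*

*(ii) An odd dark soliton exists.*

*(iii) Some $u_s$ has a point with $u''=0$ and $u\le0$.*

*The set of $c$ for which they hold is open.*

*Proof.* If $u''=u'''=0$ at a point, then (3) forces $u'=g=0$, so $u$ is constant. Hence the zeros of $u_s''$ are simple. By Lemma 2(a) and Rolle's theorem they form a doubly infinite sequence $\hat x_k(s)$, which we label by (12) as before. Each $\hat x_k$ is continuous in $s$ and $c$, and $u_s(\hat x_k(s))\to1$ as $s\to-\infty$.

If (iii) holds, the intermediate value theorem gives a solution $u_s$ with $u=u''=0$ at some point. It is odd about that point, which gives (ii) and then (i).

Conversely, a soliton with the phase step has zeros of $u''$ with $u<0$ in its right tail. This gives (iii) with a strict inequality, which persists for nearby $c$. ∎

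Table I collects the results.

**Table I.** Dark solitons of Eq. (1) for $\beta_4>0$. The region predicted in [4] is $\lvert c\rvert<1$.

| Range | Without the phase step | With the phase step |
|---|---|---|
| $c\le-1$ | none [6] | one, monotone [6] |
| $-1<c<0$ | infinitely many [7] | infinitely many [7] |
| $0\le c\le c_*$ | infinitely many (Theorem 1) | exist for small $c$ [8]; criterion in Proposition 2 |
| $c_*<c<1$ | infinitely many (Theorem 1) | none (Theorem 2) |
| $c\ge1$ | none | none |

## V. Conclusion

The two types of SDS have different existence regions. The inequality $\beta_4>3\beta_2^2/(4\beta)$ is the exact condition for solitons without the phase step, and it guarantees infinitely many of them, with no exceptional parameters. In the usual Swift–Hohenberg form $u''''+qu''+u^3-u=0$, where $q=\sqrt8\,c$, this extends the almost-everywhere theorem of [9] to every $q\in(0,\sqrt8)$. Solitons with the phase step disappear before the boundary $c=1$ is reached. Close to it, every dark soliton is a shallow ripple obeying (4).

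Our proof does not give the value of $c_*$, and it does not show that the parameters admitting a phase step form an interval. We have also not excluded the continuum in Sec. III E, although the count in Theorem 1(c) holds in either case. The results concern existence only: for $\beta_2<0$ the background is modulationally unstable [2,4], which limits the distance over which these states can be observed.
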